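\documentclass[12pt]{article}
\title{Root games on Grassmannians, played with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\schur}{\mathsf{s}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Purbhoo proved that a Schubert intersection number on a Grassmannian is
non-zero exactly when an associated root game can be won, provided that
the board is padded with sufficiently many extra columns.  We give a
short proof which follows the holes rather than the tokens.  The holes
move by row and column compressions, and a winning sequence of
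compressions can be read off a Littlewood-Richardson tableau one column
at a time.  No padding is needed, which answers a question of Purbhoo.
\end{abstract}

\section{Prior work}
\label{sec:prior}

Purbhoo introduced the \emph{root game} in \cite{P1} as a way of
certifying that a Schubert intersection number is positive.  In
\cite{P2} he showed that on a Grassmannian such a certificate always
exists.  Our purpose is to give a simpler proof of this theorem, and to
remove its one technical hypothesis.  We start with the rules of the
game.  A general reference for Schubert calculus is \cite{F}.

Let $B$ and $B_-$ be the groups of upper and lower triangular matrices
in $GL(p,\CC)$, and put $Fl(p)=GL(p,\CC)/B$.  For $\pi\in S_p$, let
$X_\pi\subset Fl(p)$ be the Schubert variety $\overline{B_-\pi B/B}$.
The longest permutation is denoted $w_0$.

The game for $\pi_1,\ldots,\pi_m\in S_p$ has a board of squares
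$S_{ij}$, $1\le i<j\le p$, which is partitioned into \textbf{regions}.
At the start there is only one region, and $S_{ij}$ holds a token
labelled $t$ (a \textbf{$t$-token}) for each $t$ such that
$\pi_t(i)>\pi_t(j)$.  Call a set $A$ of squares \textbf{ideal} if,
together with $S_{ij}$, it contains every $S_{i'j'}$ with $i'\le i$ and
$j'\ge j$.\footnote{In the text of \cite{P2} from which we worked, the
first inequality is misprinted as $i'\ge i$.  The direction given here
is the one required by \cite{P1} and used in the splittings of
\cite{P2}.}
Two operations may be performed, repeatedly and in any order.
\begin{itemize}
\item To \textbf{split} a region $R$ along an ideal set $A$ is to
replace it by the two regions $R\cap A$ and $R\setminus A$.
\item To \textbf{move}, choose a region $R$, a label $t$ and a pair
$i<j$.  Then $t$-tokens travel from $S_{jh}$ to $S_{ih}$ ($h>j$) and
from $S_{hi}$ to $S_{hj}$ ($h<i$), in all cases where both squares lie
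in $R$ and the destination has no $t$-token.
\end{itemize}
The player \textbf{wins} on reaching a position in which every square
holds exactly one token.

\begin{theorem}[Purbhoo \cite{P1}]
\label{thm:win}
A win in the game for $\pi_1,\ldots,\pi_m$ implies that
$\int_{Fl(p)}[X_{\pi_1}]\cdots[X_{\pi_m}]\ge 1$.
\end{theorem}

This is the starting point of \cite{P2}, where it is quoted without
proof; for completeness we recall the argument in
Section~\ref{sec:geometry}.  The work in \cite{P2} lies in proving a
converse for Grassmannians.  It is done on a board enlarged by $N$
columns, with $N$ suitably large, and the case of small $N$ is left
open.  We know of no other proof.

Our argument turns the game into a question about compressing a skew
diagram to a Young diagram.  Compressions are the shifting operations
of extremal set theory.  James and Peel \cite{JP} applied them to
diagrams in order to build Specht series for skew shapes; see
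\cite[\S3]{BP} for an account, and Liu \cite{L} for a
Littlewood-Richardson rule of the same kind.  The statement of our
Lemma~\ref{lem:compress} can be extracted from \cite{JP}, and we do not
claim it as new.  What we add is its connection with the root game, and
a direct proof which uses none of this theory.

\section{The game attached to a Grassmannian problem}
\label{sec:associating}

We follow the construction of \cite{P2}.  Fix $0<l<n$ and $N\ge0$, and
put $k=n-l$ and $p=n+N$.  A \textbf{string}
$\sigma=\sigma^1\ldots\sigma^n$ will always consist of $k$ zeroes, in
positions $i_1<\cdots<i_k$, and $l$ ones, in positions
$j_1<\cdots<j_l$.  Relative to a complete flag $V_\bullet$ in $\CC^n$,
it defines the Schubert variety
$$Y_\sigma=\{y\in Gr_l(n)\ |\ \dim y\cap V_i\ge
\sigma^1+\cdots+\sigma^i\text{ for all }i\}.$$
It also defines three elements of $S_p$, written in one line notation:
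\begin{align*}
\pi(\sigma,N)&=i_1\ldots i_k\ j_1\ldots j_l\ (n{+}1)\ldots(n{+}N),\\
\pi'(\sigma,N)&=(i_1{+}N)\ldots(i_k{+}N)\ 1\ldots N\
  (j_1{+}N)\ldots(j_l{+}N),\\
\pi''(\sigma,N)&=i_k\ldots i_1\ (n{+}N)\ldots(n{+}1)\ j_l\ldots j_1.
\end{align*}
To strings $\sigma_1,\ldots,\sigma_s,\mu,\nu$ we attach the game for
$$\pi_t=\pi(\sigma_t,N)\quad(1\le t\le s),\qquad
\pi_{s+1}=\pi'(\mu,N),\qquad \pi_{s+2}=\pi''(\nu,N).$$

The squares $S_{ij}$ with $i\le k<j$ form \textbf{the rectangle}.  We
give it coordinates by writing $(r,c)$ for $S_{k+1-r,\,k+c}$; from now
on, ``row'' and ``column'' refer to $r$ and $c$.  All partitions have at
most $k$ parts, and we identify $\lambda$ with its Young diagram
$\{(r,c)\ |\ 1\le c\le\lambda_r\}$.  Define partitions by
$$\lambda(\sigma)_r=i_{k+1-r}-(k+1-r),\qquad
\lambda^\vee_r=l-\lambda_{k+1-r},\qquad (N+\lambda)_r=N+\lambda_r,$$
for $1\le r\le k$.  Since $i_a-a$ is the number of ones preceding the
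$a$th zero, listing inversions gives the following initial position.
\begin{itemize}
\item For $t\le s$, the $t$-tokens fill $\lambda^t:=\lambda(\sigma_t)$.
\item The $(s{+}1)$-tokens fill $\lambda^{s+1}:=N+\lambda(\mu)$.
\item The $(s{+}2)$-tokens fill the whole board except for
$\kappa:=N+\lambda(\nu)^\vee$.
\end{itemize}

Write $\schur_\lambda$ for the Schur polynomial in $x_1,\ldots,x_k$.

\begin{proposition}
\label{prop:translate}
The two intersection numbers
$$\int_{Gr_l(n)}[Y_{\sigma_1}]\cdots[Y_{\sigma_s}][Y_\mu][Y_\nu]
\qquad\text{and}\qquad
\int_{Fl(p)}[X_{\pi_1}]\cdots[X_{\pi_{s+2}}]$$
both equal the coefficient of $\schur_\kappa$ in
$\schur_{\lambda^1}\cdots\schur_{\lambda^{s+1}}$.
\end{proposition}

\begin{proof}
We use the standard descriptions of the two cohomology rings
\cite[Chapters 9 and 10]{F}.  The classes $[Y_\sigma]$ multiply like the
polynomials $\schur_{\lambda(\sigma)}$, with shapes of more than $l$
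columns discarded, and Poincar\'e duality pairs $\lambda$ with
$\lambda^\vee$.  (The shapes in \cite{F} are conjugate to ours, which
does not affect the structure constants.)  So the first number is the
coefficient of $\schur_{\lambda(\nu)^\vee}$ in
$\schur_{\lambda^1}\cdots\schur_{\lambda^s}\schur_{\lambda(\mu)}$.  Now
apply the identity $(x_1\cdots x_k)^N\schur_\lambda=\schur_{N+\lambda}$.

If $w\in S_p$ has no descent except possibly at $k$, then its inversions
fill a Young diagram $\lambda$ in the rectangle.  Such classes $[X_w]$
multiply like the corresponding $\schur_\lambda$, with shapes not
fitting in the rectangle discarded.  This applies to
$\pi_1,\ldots,\pi_{s+1}$ and $w_0\pi_{s+2}$, whose shapes are
$\lambda^1,\ldots,\lambda^{s+1}$ and $\kappa$.  The second number is the
coefficient of $[X_{w_0\pi_{s+2}}]$ in
$[X_{\pi_1}]\cdots[X_{\pi_{s+1}}]$, and the result follows.
\end{proof}

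\section{Non-vanishing via compressions}
\label{sec:main}

The following is \cite[Theorem 2]{P2}, without the hypothesis that $N$
is large.

\begin{theorem}
\label{thm:main}
For every $N\ge0$, the game for $\pi_1,\ldots,\pi_{s+2}$ can be won if
and only if
$$\int_{Gr_l(n)}[Y_{\sigma_1}]\cdots[Y_{\sigma_s}][Y_\mu][Y_\nu]\ge1.$$
In that case it can be won by moving only the tokens labelled
$1,\ldots,s$.
\end{theorem}

\begin{definition}
A \textbf{diagram} is a subset of the rectangle.  We regard each of its
rows as a set of column indices.  For $a<b$, to \textbf{compress rows
$a$ and $b$} is to replace row $a$ by the union of these two rows and
row $b$ by their intersection.  Thus each box $(b,c)$ goes to $(a,c)$
if that place is free.  Columns are compressed in the same way.
\end{definition}

Suppose that a Young diagram $\kappa$ is a region of the game, and fix a
label $t$.  The \textbf{holes} are the squares of $\kappa$ which have no
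$t$-token.

\begin{lemma}
\label{lem:holes}
Every compression of the diagram of holes is realised by a move of the
$t$-tokens in the region $\kappa$.
\end{lemma}

\begin{proof}
Let $a<b$.  Within the rectangle, the move for the pair
$(k{+}1{-}b,\,k{+}1{-}a)$ sends $t$-tokens from row $a$ to row $b$, and
does nothing else.  A token travels from $(a,c)$ to $(b,c)$ exactly when
$(b,c)$ is a hole and $(a,c)$ is not: the requirement that $(a,c)$ lie
in the region is automatic, because $\kappa$ is a Young diagram
containing $(b,c)$.  So the holes undergo the compression of rows $a$
and $b$.  Likewise, the pair $(k{+}a,\,k{+}b)$ compresses columns $a$
and $b$.
\end{proof}

Let $c^\kappa_{\lambda\rho}$ be the coefficient of $\schur_\kappa$ in
$\schur_\lambda\schur_\rho$.  It vanishes unless
$\lambda,\rho\subseteq\kappa$.  We use the Littlewood-Richardson rule in
its column form \cite{S}: $c^\kappa_{\lambda\rho}$ counts the fillings
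$T$ of $\kappa/\lambda$, with $\rho_i$ entries equal to $i$, such that
\begin{enumerate}
\item[(a)] $T(r,c)$ increases weakly with $c$ and strictly with $r$;
\item[(b)] for all $c\ge0$ and $i\ge1$, the columns to the right of
column $c$ together contain at least as many $i$'s as $(i{+}1)$'s.
\end{enumerate}

\begin{lemma}
\label{lem:compress}
If $c^\kappa_{\lambda\rho}>0$, then some sequence of compressions takes
$\kappa/\lambda$ to $\rho$.
\end{lemma}

\begin{proof}
It is enough to obtain the rows of $\rho$ in some order.  Indeed, these
rows are nested, so compressing two of them puts the longer one first,
and we can sort.  We therefore treat a diagram as an unordered list of
rows, ignoring empty ones.  This is legitimate because any two rows can
be compressed, and a column compression acts on each row separately.

Choose $T$ satisfying (a) and (b).  For a given $c$ with
$0\le c\le\kappa_1$, define \textbf{heads} and \textbf{tails}
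$$H_r=\{c'\le c\ |\ (r,c')\in\kappa/\lambda\},\qquad
E_i=\{c+1,\ldots,c+e_i\},$$
where $e_i$ is the number of $i$'s to the right of column $c$.  By (b),
$E_1\supseteq E_2\supseteq\cdots$.  We assemble these pieces into
diagrams in two ways:
\begin{itemize}
\item in $D_c$, join $H_r$ and $E_i$ into one row whenever $T(r,c+1)=i$;
\item in $D'_c$, join $H_r$ and $E_i$ into one row whenever $T(r,c)=i$.
\end{itemize}
In each case, every remaining head or tail stands alone as a row.  No
tail is used twice, since the entries of a column are distinct.  We have
$D_{\kappa_1}=\kappa/\lambda$ (all tails are empty) and $D_0=\rho$ (all
heads are empty).  So it suffices to pass from $D_c$ to $D'_c$ to
$D_{c-1}$, for $c\ge1$.

\paragraph{From $D_c$ to $D'_c$: exchange tails.}
If $\kappa/\lambda$ contains $(r,c+1)$ but not $(r,c)$, then $H_r$ is
empty and its tail in fact stands alone.  Hence only the heads
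containing $c$ need attention.  We give them their new tails one at a
time, in increasing order of $r$.

Let $T(r,c)=i$.  By (a), $H_r$ currently carries a tail $E_j$ with
$j\ge i$; if it carries none, put $j=\infty$ and $E_\infty=\emptyset$.
If $j=i$ there is nothing to do.  Otherwise $E_i$ stands alone, because
a head $H_{r'}$ treated earlier carries the tail of index $T(r',c)<i$,
while one to be treated later carries either no tail or the tail of
index $T(r',c+1)\ge T(r',c)>i$.  Since $E_j\subseteq E_i$, a row
compression makes the required exchange:
$$H_r\cup E_j,\ \ E_i\quad\longmapsto\quad H_r\cup E_i,\ \ E_j.$$

\paragraph{From $D'_c$ to $D_{c-1}$: slide left.}
Compress the pairs of columns $(c,c+1)$, $(c+1,c+2)$, \ldots,
$(\kappa_1-1,\kappa_1)$ in turn.  A lone head lies to the left of column
$c$, and does not move.  A lone tail slides one step to the left.  A
joined row $H_r\cup E_i$ is an interval containing $c$, so it does not
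move; we now count its box in column $c$ as part of the tail.  All tails
then start in column $c$, and $E_i$ has gained a box exactly when $i$
occurs in column $c$ of $T$.  This is $D_{c-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
($\,\Longrightarrow\,$) Combine Theorem~\ref{thm:win} with
Proposition~\ref{prop:translate}.

($\,\Longleftarrow\,$) By Proposition~\ref{prop:translate},
$\schur_\kappa$ occurs in
$\schur_{\lambda^1}\cdots\schur_{\lambda^{s+1}}$.  Expanding one factor
at a time, we find partitions
$$\kappa=\kappa^0\supseteq\kappa^1\supseteq\cdots\supseteq
\kappa^s=\lambda^{s+1}
\qquad\text{with}\qquad c^{\kappa^{t-1}}_{\lambda^t\,\kappa^t}>0
\quad(1\le t\le s).$$
The rectangle is an ideal set, and so is the complement $A_t$ of
$\kappa^t$ in the rectangle.  Split along the rectangle and then along
$A_0$, so that $\kappa^0$ becomes a region.

Now take $t=1,\ldots,s$ in turn.  At this point $\kappa^{t-1}$ is a
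region, and the $t$-tokens still fill $\lambda^t\subseteq\kappa^{t-1}$,
so their holes form $\kappa^{t-1}/\lambda^t$.  By
Lemmas~\ref{lem:holes} and~\ref{lem:compress}, we can move the
$t$-tokens until the holes form $\kappa^t$.  Having done so, split along
$A_t$ to make $\kappa^t$ a region.

At the end, the $t$-tokens fill $\kappa^{t-1}/\kappa^t$ for each
$t\le s$.  The $(s{+}1)$-tokens and $(s{+}2)$-tokens have never moved,
and fill $\kappa^s$ and the complement of $\kappa^0$ respectively.
These sets partition the board, so the game is won.
\end{proof}

\begin{example}
Let $\kappa=(4,3,2)$, $\lambda=(2,1)$ and $\rho=(3,2,1)$.  Drawing row
$1$ at the bottom, as it appears on the board, take
$$T=\begin{matrix}1&3\\ \cdot&2&2\\ \cdot&\cdot&1&1\end{matrix}$$
With $\bullet$ for a token and $\circ$ for a hole, the play is
$$\setlength{\arraycolsep}{2pt}
\begin{matrix}\circ&\circ\\ \bullet&\circ&\circ\\
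 \bullet&\bullet&\circ&\circ\end{matrix}
\quad\longrightarrow\quad
\begin{matrix}\circ&\circ\\ \bullet&\circ&\circ\\
 \bullet&\circ&\circ&\bullet\end{matrix}
\quad\longrightarrow\quad
\begin{matrix}\bullet&\circ\\ \bullet&\circ&\circ\\
 \circ&\circ&\circ&\bullet\end{matrix}
\quad\longrightarrow\quad
\begin{matrix}\circ&\bullet\\ \circ&\circ&\bullet\\
 \circ&\circ&\circ&\bullet\end{matrix}$$
The four diagrams of holes are $D_4=D_3=D_2$, then $D_1$, $D'_1$ and
$D_0$.  The middle arrow is the only non-trivial exchange of tails.  In
it the head $H_3=\{1\}$ gives up $E_3=\{2\}$ and receives
$E_1=\{2,3\}$.
\end{example}

\section{Remarks}
\label{sec:remarks}

The proof in \cite{P2} steers the tokens towards destinations prescribed
by a Zelevinsky picture.  Tokens and empty squares are given changing
``readiness numbers'', four monotonicity properties of these numbers are
maintained, and a scheduling algorithm is justified by three further
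claims.  The extra $N$ columns are there to keep the tokens clear of the
boundary of the region and to the left of their destinations.

None of this is needed for the holes.  They move away from that
boundary, so it never obstructs them, and their rows can be taken in any
order.  Each intermediate position is then given by an explicit formula,
and $N$ plays no part in the argument.  In particular
Theorem~\ref{thm:main} settles the problem posed at the end of
\cite[\S4]{P2}, which asks whether the theorem holds for all $N$.

As observed in \cite{P2}, the choice $\mu=\nu=0\ldots01\ldots1$ makes
the game symmetric in the remaining classes.  With $N=0$, this version
is played on the $k\times l$ rectangle itself.  The Young diagrams
$\lambda(\sigma_1),\ldots,\lambda(\sigma_s)$ start in one corner, and
they can be spread out to cover the rectangle exactly once if and only
if $\int_{Gr_l(n)}[Y_{\sigma_1}]\cdots[Y_{\sigma_s}]\ge1$.

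\section{Geometric interpretation}
\label{sec:geometry}

We close by recalling why a win implies positivity.  The argument is
Purbhoo's \cite{P1}, specialised to $GL(p)$.

Let $\frn$ be the space of strictly upper triangular matrices, with its
standard basis $e_{ij}$ and with $B$ acting by conjugation.  The
$e_{ij}$ indexed by an ideal set span a $B$-submodule.  Every region $R$
is a difference of two nested ideal sets, since splitting
$A_1\setminus A_2$ along $A$ inserts $A_2\cup(A\cap A_1)$ between them.
So $R$ defines a subquotient $V_R$ of $\frn$, with basis
$\{e_{ij}\ |\ S_{ij}\in R\}$.  Let $U_{R,t}\subset V_R$ be spanned by the
basis vectors whose squares hold $t$-tokens.

\begin{proof}[Proof of Theorem~\ref{thm:win}]
Call a position \textbf{good} if for each region $R$ there are
$b_1,\ldots,b_m\in B$ with
\begin{equation}
\label{eqn:span}
b_1U_{R,1}+\cdots+b_mU_{R,m}=V_R.
\end{equation}
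This is a Zariski open condition on the irreducible variety $B^m$, so in
a good position a single tuple serves for all regions.  A winning
position is good.  We check that if an operation produces a good
position, then the position before it was good.

For a splitting, $V_{R\cap A}$ is a submodule of $V_R$ with quotient
$V_{R\setminus A}$.  The left side of \eqref{eqn:span} contains the
submodule and maps onto the quotient, so it equals $V_R$.

For a move given by $R$, $t$ and $i<j$, consider $1+ze_{ij}\in B$.  It
acts on $V_R$ by $e_{jh}\mapsto e_{jh}+ze_{ih}$ and
$e_{hi}\mapsto e_{hi}-ze_{hj}$, where terms outside $R$ are read as
zero, and it fixes the other basis vectors.  These pairs of basis
vectors are disjoint, so the move replaces $U_{R,t}$ by
$\lim_{z\to\infty}(1+ze_{ij})U_{R,t}$.  As spanning is an open
condition, \eqref{eqn:span} held before the move, with $b_t(1+ze_{ij})$
in place of $b_t$ and $z$ large.

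Hence the initial position is good: $\sum_t b_tU_t=\frn$, where $U_t$ is
spanned by the $e_{ij}$ with $i<j$ and $\pi_t(i)>\pi_t(j)$.  The sum is
direct, because a game that can be won has as many tokens as squares.
The trace form identifies $\frn$ with the cotangent space of $Fl(p)$ at
the base point, and $U_t$ with the conormal space of
$\pi_t^{-1}X_{\pi_t}$, which is smooth there.  Thus the varieties
$b_t\pi_t^{-1}X_{\pi_t}$ have an isolated transverse point of
intersection.  Such a point survives small perturbations, so general
translates of the $X_{\pi_t}$ meet.  By Kleiman's theorem \cite{K}, the
intersection number is the number of points in which general translates
meet, and it is therefore positive.
\end{proof}

When $s=1$, our winning play involves no splitting between moves, and
each move is a limit of the kind above.  So if the intersection number
is positive, the coordinate subspace of $V_\kappa$ indexed by
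$\kappa/\lambda^2$ lies in the closure of the $B$-orbit of the one
indexed by $\lambda^1$, for every $N$.  This is the harder direction of
\cite[Theorem 3]{P2}, which is obtained there by a separate argument
comparing different values of $N$.

\begin{thebibliography}{BP}

\bibitem[BP]{BP} S. Billey and B. Pawlowski,
\emph{Permutation patterns, Stanley symmetric functions, and generalized
Specht modules},
J. Combin. Theory Ser. A \textbf{127} (2014), 85--120.

\bibitem[F]{F} W. Fulton,
\emph{Young tableaux},
London Math. Soc. Student Texts 35, Cambridge U.P., 1997.

\bibitem[JP]{JP} G.D. James and M.H. Peel,
\emph{Specht series for skew representations of symmetric groups},
J. Algebra \textbf{56} (1979), 343--364.

\bibitem[K]{K} S.L. Kleiman,
\emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[L]{L} R.I. Liu,
\emph{An algorithmic Littlewood-Richardson rule},
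J. Algebraic Combin. \textbf{31} (2010), 253--266.

\bibitem[P1]{P1} K. Purbhoo,
\emph{Vanishing and non-vanishing criteria in Schubert calculus},
Int. Math. Res. Not. (2006), Art. 24590; {\tt arXiv:math/0304070}.

\bibitem[P2]{P2} K. Purbhoo,
\emph{Root games on Grassmannians},
J. Algebraic Combin. \textbf{25} (2007), 239--258;
{\tt arXiv:math/0310103}.

\bibitem[S]{S} J.R. Stembridge,
\emph{A concise proof of the Littlewood-Richardson rule},
Electron. J. Combin. \textbf{9} (2002), Note 5.

\end{thebibliography}
\end{document}
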